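\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\sd}{\mathsf d}
\newcommand{\W}{\mathcal W}
\newcommand{\Cont}{\mathrm{Cont}_p(N,\rho)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Contraction for diffusions on $\R^d$ with arbitrary distances and co-adapted couplings. Application to generalised Langevin diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For diffusions with constant diffusion matrix, Monmarché characterised the almost sure contraction of a Euclidean norm by the parallel coupling, with prefactor one. We allow any distance equivalent to the Euclidean one, any co-adapted coupling and any prefactor. Without hypoellipticity, we prove that the parallel coupling is optimal for almost sure contraction, and that a $\W_\infty$ contraction holds for some distance if and only if the drift contracts a distance that is invariant in the directions of the noise. For controllable processes, this distance can be taken to be a norm. For variable diffusion matrices and all $p\in(1,\infty]$, we prove that co-adapted couplings, changes of distance and a local criterion of Bakry--Émery type give the same optimal rate. As an application, we determine the optimal almost sure rate of isotropic generalised Langevin diffusions over potentials with given Hessian bounds.
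\end{abstract}

\section{Introduction}

\subsection{Contraction of Euclidean norms}

Consider on $\R^d$ the diffusion
\begin{equation}\label{eq:sde}
\dd Z_t=b(Z_t)\dd t+\Sigma(Z_t)\dd W_t\,,
\end{equation}
with semigroup $(P_t)_{t\ge0}$, and write $J_b$ for the Jacobian matrix of $b$. Suppose for the moment that $\Sigma$ is constant, possibly singular. If two solutions are driven by the same Brownian motion (the parallel coupling), the noise disappears from their difference. Hence, if a positive definite matrix $M$ satisfies
\begin{equation}\label{eq:LMI}
\forall z\in\R^d,\qquad MJ_b(z)\le-\rho M
\end{equation}
in the sense of quadratic forms, this difference decays almost surely at rate $\rho$ in the norm $\sqrt{z\cdot Mz}$. Following von Renesse and Sturm \cite{RS}, Monmarché \cite[Theorem 1]{M20} proved that \eqref{eq:LMI} is equivalent to this decay, to the contraction at rate $\rho$ of any of the associated Wasserstein distances $\W_p$, and to gradient bounds for $P_t$.

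Four things are fixed in that theorem. The distance is a Euclidean norm, the coupling is the parallel one, the prefactor of $e^{-\rho t}$ is one, and $\Sigma$ is constant. The present article removes these restrictions.

\subsection{A motivating example}

Take the kinetic Langevin diffusion on $\R^n\times\R^n$,
\begin{equation}\label{eq:kin}
\dd X_t=Y_t\dd t\,,\qquad \dd Y_t=-\na U(X_t)\dd t-\gamma Y_t\dd t+\sqrt{2\gamma}\,\dd W_t\,.
\end{equation}
By \cite[Proposition 4]{M20}, \eqref{eq:LMI} can be solved with $\rho>0$ for every $U$ with $0<\lambda\le\na^2U\le\Lambda$ exactly when $\gamma>\sqrt\Lambda-\sqrt\lambda$. At lower friction, this only rules out one method. One may still try a metric that depends on the position, together with a coupling that rotates or reflects the noise. For $\W_1$, such changes are known to go far beyond \eqref{eq:LMI}, see \cite{E,EGZ}. Section~\ref{sec:GLE} shows that, for almost sure contraction and $n\ge2$, they cannot lower the threshold.

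\subsection{Other distances and other couplings: general questions}

For $p>1$, several sufficient conditions more flexible than \eqref{eq:LMI} are available. Baudoin \cite{B} uses a Bakry--Émery calculus with a metric that differs from the carré du champ. Monmarché \cite{M22} combines the parallel coupling with a weighted cost. Wu \cite{Wu} uses Finsler--Lyapunov functions and infinitesimal rotations of the noise.

The necessary conditions that we know of mostly fix either the metric or the coupling. For a given metric, Wang \cite{Wa} identified the diffusion matrices compatible with an $L^1$ gradient bound, and Veysseire \cite{Ve} computed the coarse Ricci curvature of elliptic diffusions. For the parallel coupling, Monmarché \cite{M26} identified the $L^p$ contraction rate with a moment Lyapunov exponent. In dimension one, this coupling is known to be optimal for adapted transport problems \cite{BKR}.

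In another direction, Lu \cite{Lu} proved by functional inequalities that overdamped Langevin diffusions which are dissipative at large distances contract every $\W_p$, $p\le\infty$, up to a prefactor.

This leaves two questions. When can such an estimate be realised by a co-adapted coupling, or be turned into a contraction with prefactor one by a change of distance? Can either method do better than a local curvature criterion?

\subsection{Main contributions and organization}

\begin{itemize}
\item For constant $\Sigma$, no co-adapted coupling has a better almost sure Lipschitz constant than the parallel one. This extends the almost sure and $\W_\infty$ statements of \cite[Theorem 1]{M20} to all equivalent distances and all prefactors, with no loss in the constants (Theorem~\ref{thm:as}).
\item For variable $\Sigma$ and all $p\in(1,\infty]$, a local criterion is necessary and sufficient for the existence of a contracting co-adapted coupling, or of a contracted distance (Theorem~\ref{thm:p}).
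\item For generalised Langevin diffusions with scalar blocks, we give a spectral formula for the optimal almost sure rate (Proposition~\ref{prop:GLE}).
\end{itemize}
The two theorems are stated in Section~\ref{sec:main}. Both rest on a control problem introduced in Section~\ref{sec:control}, and they are proven in Sections~\ref{sec:proof1} and \ref{sec:proof2}. Section~\ref{sec:ex} discusses two examples. The second one shows that our key lemma is false for $p=1$, a case that we do not settle. Section~\ref{sec:GLE} treats Langevin diffusions.

\subsection*{Notations}

We write $|\cdot|$ for the Euclidean norm and its operator norm, $\|X\|_p$ for the $L^p$ norm of $|X|$, $\mathcal S_d$ for the set of symmetric matrices, and $A:B=\mathrm{tr}(A^TB)$. The space $\mathcal C_b^\infty$ consists of smooth functions that are bounded together with all their derivatives. The constant $K$ may change from line to line.

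For $C\ge1$, $\mathcal D_C$ is the set of distances $\sd$ on $\R^d$ with
\[|z-z'|\le\sd(z,z')\le C|z-z'|\,,\]
and $\mathcal D=\bigcup_C\mathcal D_C$. We denote by $\W_{\sd,p}$ the Wasserstein distance of order $p$ associated to $\sd$, and set $|\na f|_\sd(z)=\limsup_{y\to z}|f(y)-f(z)|/\sd(y,z)$.

\section{Contraction for diffusions}

The following is in force throughout. No non-degeneracy is required.

\begin{assu}\label{assu}
The maps $b:\R^d\to\R^d$ and $\Sigma:\R^d\to\R^{d\times m}$ are smooth, and their derivatives of every order $k\ge1$ are bounded.
\end{assu}

Set $a=\Sigma\Sigma^T$, $\kappa=\sup|J_b|$ and $L=b\cdot\na+\frac12a:\na^2$. The solutions of \eqref{eq:sde} have moments of all orders. For $f\in\mathcal C_b^\infty$, the function $P_tf$ belongs to $\mathcal C_b^\infty$, locally uniformly in $t$, and $\partial_tP_tf=LP_tf$, see \cite{Kun}.

\subsection{Main results}\label{sec:main}

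A \emph{co-adapted coupling} from $(z,z')$ is a pair $(Z,Z')$ of solutions of \eqref{eq:sde}, started at $z$ and $z'$, whose driving noises $W$ and $W'$ are Brownian motions for a common filtration. Parallel and reflection couplings are of this type. Set
\[c_p(t)=\sup_{z\ne z'}\ \inf\ \frac{\|Z_t-Z_t'\|_p}{|z-z'|}\,,\]
where the infimum is over co-adapted couplings from $(z,z')$. Let $c_p^\parallel(t)$ be the same quantity with $W'=W$ imposed. We say that $\W_{\sd,p}$ is \emph{contracted at rate $\rho\in\R$} if
\[\W_{\sd,p}(\nu P_t,\mu P_t)\le e^{-\rho t}\,\W_{\sd,p}(\nu,\mu)\]
for all $t\ge0$ and all probability measures $\nu,\mu$.

We call the process \emph{controllable} if, for all $z,z'$ and $\varepsilon>0$, there is $t\in(0,\varepsilon)$ with $\mathbb P_z(|Z_t-z'|<\varepsilon)>0$. This holds for elliptic diffusions and for \eqref{eq:kin}. Finally, $\phi_t$ is the flow of $\dot z=b(z)$.

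\begin{thm}\label{thm:as}
Suppose that $\Sigma$ is constant. Then $c_\infty(t)=c_\infty^\parallel(t)$ for all $t\ge0$. Moreover, for $C\ge1$ and $\rho\in\R$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is $\sd\in\mathcal D_C$, invariant under the translations by $\mathrm{Im}\,\Sigma$, such that $\sd(\phi_t(z),\phi_t(z'))\le e^{-\rho t}\sd(z,z')$ for all $z,z',t$.
\item For all $z,z'$, the parallel coupling almost surely satisfies $|Z_t-Z'_t|\le Ce^{-\rho t}|z-z'|$ for all $t$.
\item For all $z,z',t$, some co-adapted coupling, which may depend on $t$, almost surely satisfies $|Z_t-Z'_t|\le Ce^{-\rho t}|z-z'|$.
\item There is $\sd\in\mathcal D_C$ such that $\W_{\sd,\infty}$ is contracted at rate $\rho$.
\item There is $\sd\in\mathcal D_C$ such that $\W_{\sd,p}$ is contracted at rate $\rho$ for all $p\in[1,\infty]$.
\item There is a length distance $\sd\in\mathcal D_C$ such that $|\na P_tf|_\sd\le e^{-\rho t}P_t|\na f|_\sd$ for all $t$ and all bounded Lipschitz $f$.
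\end{enumerate}
If the process is controllable, they are also equivalent to:
\begin{enumerate}[label=(\roman*),resume]
\item There is a norm with $|v|\le\|v\|\le C|v|$ and $\|e^{tJ_b(z)}v\|\le e^{-\rho t}\|v\|$ for all $z,v\in\R^d$ and $t\ge0$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The case $C=1$ is, up to a linear change of variables, the almost sure and $\W_\infty$ part of \cite[Theorem 1]{M20}. There, a contraction of a single $\W_p$ with $p<\infty$ is also equivalent. This is no longer true for general $C$, see Proposition~\ref{prop:hat}.
\item The distance in $(iv)$ need not be smooth, geodesic or translation invariant. Condition $(vii)$ does not involve the noise: it is the stability of the matrices $J_b(z)$ under arbitrary switching.
\item For $b=-\na U$ and $\Sigma$ invertible, $(vii)$ forces $\na^2U\ge\rho$. Thus, under Assumption~\ref{assu} and for a non-convex $U$, the $\W_\infty$ estimate of \cite{Lu} cannot come from a co-adapted coupling, nor from a contraction in an equivalent distance.
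\end{itemize}

For general $p$ and $\Sigma$, the noise takes part in the contraction. For $H\in\mathcal S_d$, write $\na a:H$ for the vector $(\partial_ia:H)_{1\le i\le d}$. On functions of $(z,\xi)\in\R^{2d}$, define
\[L_H=b\cdot\na_z-\Big(J_b^T\xi+\frac12\na a:H\Big)\cdot\na_\xi+\frac12\begin{pmatrix}a&aH\\Ha&HaH\end{pmatrix}:\na^2_{z,\xi}\,.\]
A \emph{co-metric} is an upper semicontinuous function $N(z,\xi)$ which is a norm in $\xi$ and satisfies $|\xi|/K\le N(z,\xi)\le K|\xi|$ for some $K$. For $p\in(1,\infty]$, let $q\in[1,\infty)$ be the conjugate exponent, and consider the condition
\begin{equation}
\forall H\in\mathcal S_d\,,\qquad L_H(N^q)\ge q\rho N^q\,.\tag{$\Cont$}
\end{equation}
It is understood in the viscosity sense: if $\Psi$ is smooth and $N^q-\Psi$ has a local maximum at some point, then $L_H\Psi\ge q\rho N^q$ there. This is automatic where $\xi=0$, since $\Psi$ then has a local minimum. So, if $N$ is $\mathcal C^2$ on $\{\xi\ne0\}$, the condition is the pointwise inequality on that set.

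\begin{thm}\label{thm:p}
For $p\in(1,\infty]$ and $\rho_0\in\R$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Cont$ holds for some co-metric $N$ and some $\rho>\rho_0$.
\item There is $T>0$ with $c_p(T)<e^{-\rho_0T}$.
\item There are $\sd\in\mathcal D$ and $\rho>\rho_0$ such that $\W_{\sd,p}$ is contracted at rate $\rho$.
\item There are a co-metric $N$ and $\rho>\rho_0$ such that, for all $f\in\mathcal C_b^\infty$ and $t\ge0$,
\[N^q(\cdot,\na P_tf)\le e^{-q\rho t}P_t\big(N^q(\cdot,\na f)\big)\,.\]
\end{enumerate}
If $\Sigma$ is constant and $p=2$, one can take $N^2(z,\xi)=\xi\cdot G(z)\xi$ with $G\in\mathcal C_b^\infty$, and $\sd$ a multiple of the Riemannian distance of $G^{-1}$.
\end{thm}

\noindent\textbf{Remarks:}
\begin{itemize}
\item For constant $\Sigma$ and $N^2=\xi\cdot M^{-1}\xi$, the worst matrix is $H=0$ by convexity. Then $\Cont$ is \eqref{eq:LMI}, whatever $p$.
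\item For a given smooth $N$, the condition is a generalised $\Gamma_2$ inequality, in which $\xi$ and $H$ stand for $\na f$ and $\na^2f$. The implications $(i)\Rightarrow(iv)\Rightarrow(iii)$ are then classical \cite{B,Ku}. The new point is the converse $(ii)\Rightarrow(i)$, which builds a metric from the mere existence of couplings.
\end{itemize}

\subsection{A control problem for covectors}\label{sec:control}

Fix $p\in(1,\infty]$. A \emph{control} is an $\mathcal S_d$-valued predictable functional $H$ of $W$ such that $\int_0^t|H_s|^2\dd s$ has moments of all orders for every $t$. Given $(z,\xi)$ and a control, let $Z$ start at $z$ and let
\begin{equation}\label{eq:cot}
\dd\xi_s=-\Big(J_b(Z_s)^T\xi_s+\frac12\na a(Z_s):H_s\Big)\dd s+H_s\Sigma(Z_s)\dd W_s\,,\qquad\xi_0=\xi\,.
\end{equation}
This is the adjoint equation of stochastic control theory, with the constraint that $H$ be symmetric. For constant $H$, the generator of $(Z_s,\xi_s)$ is $L_H$. Set
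\[N_t(z,\xi)=\inf_H\|\xi_t\|_q\,.\]
By density, the infimum may be restricted to bounded elementary controls.

We will use the following fact. Let $r\in[1,\infty)$, and let $V_s$ be locally bounded in $L^r$, equal to a martingale plus $\int_0^sA_u\dd u$ with $|A_u|\le\kappa|V_u|$. Conditioning at time $s\le t$ gives $\|V_s\|_r\le\|V_t\|_r+\kappa\int_s^t\|V_u\|_r\dd u$. By Grönwall's lemma,
\begin{equation}\label{eq:back}
\|V_s\|_r\le e^{\kappa(t-s)}\|V_t\|_r\,.
\end{equation}

\begin{lem}\label{lem:N}
The function $N_t(z,\xi)$ is upper semicontinuous in $(t,z,\xi)$. It is a seminorm in $\xi$, whose square is a quadratic form if $q=2$. It satisfies $N_0=|\xi|$, $N_{t+s}\le e^{\kappa s}N_t$, and
\begin{equation}\label{eq:DPP}
N^q_{s+t}(z,\xi)=\inf_H\E\big(N_t^q(Z_s,\xi_s)\big)\,.
\end{equation}
If $\Sigma$ is constant, then also $N_{t+s}\ge e^{-\kappa s}N_t$ and, locally uniformly in $t$,
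\begin{equation}\label{eq:Lip}
|N_t(z,\xi)-N_t(z',\xi)|\le K|z-z'||\xi|\,.
\end{equation}
\end{lem}

\begin{proof}
For a fixed control, $\|\xi_t\|_q$ is continuous in $(t,z,\xi)$, which gives the semicontinuity. The map $(\xi,H)\mapsto\xi_t$ is linear, so $N_t(z,\cdot)$ is a quotient seminorm, Hilbertian if $q=2$. Setting $H=0$ after time $t$ gives $N_{t+s}\le e^{\kappa s}N_t$.

The inequality $\ge$ in \eqref{eq:DPP} follows by conditioning an elementary control at time $s$. For the converse, by Lindelöf's property, there is a sequence of bounded controls $H^1,H^2,\dots$ over which the infimum $N_t(z,\xi)$ can be computed for all $(z,\xi)$. Use any control up to time $s$. Then apply to the shifted Brownian motion the best of $H^1,\dots,H^k$ for the point $(Z_s,\xi_s)$. Letting $k\to\infty$, dominated convergence gives $\le$.

Let $\Sigma$ be constant. Then \eqref{eq:back} applies to $\xi_s$ and gives $N_{t+s}\ge e^{-\kappa s}N_t$. Use the same control from $(z,\xi)$ and from $(z',\xi)$. The stochastic integrals cancel and $J_b$ is Lipschitz, so
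\begin{equation}\label{eq:diff}
|Z_t-Z_t'|\le e^{\kappa t}|z-z'|\,,\qquad|\xi_t-\xi'_t|\le K|z-z'|\int_0^t|\xi_s|\dd s\,.
\end{equation}
With \eqref{eq:back}, we get $\|\xi'_t\|_q\le(1+K|z-z'|)\|\xi_t\|_q$, hence \eqref{eq:Lip}.
\end{proof}

The next lemma is the key step. It says that every control yields a lower bound on all co-adapted couplings at once.

\begin{lem}\label{lem:dual}
If $c_p(t)<\infty$, then $|\xi|\le c_p(t)N_t(z,\xi)$ for all $z,\xi$.
\end{lem}

\begin{proof}
Fix $c>c_p(t)$, a unit vector $v$ and a bounded control $H$. For $\varepsilon\in(0,1]$, take a co-adapted coupling from $(z,z+\varepsilon v)$ such that $\Delta=Z'-Z$ satisfies $\|\Delta_t\|_p\le c\varepsilon$. Build $\xi_s$ from $(Z,W)$. Set $S=\int\Sigma(Z)\dd W$ and $D=\int\Sigma(Z')\dd W'-S$, so that
\[\dd\Delta_s=\big(b(Z'_s)-b(Z_s)\big)\dd s+\dd D_s\,.\]
Let $r=\min(p,2)>1$. By \eqref{eq:back}, $\sup_{s\le t}\|\Delta_s\|_r=O(\varepsilon)$, and so $\|D_t\|_r=O(\varepsilon)$. The Doob and Burkholder--Davis--Gundy inequalities give $\|(\mathrm{tr}\langle D\rangle_t)^{1/2}\|_r=O(\varepsilon)$.

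Since $H$ is symmetric and $\dd\langle S+D\rangle=a(Z')\dd s$,
\[\sum_{i,j}H^{ij}\dd\langle S^j,D^i\rangle=\frac12H:\big(a(Z')-a(Z)\big)\dd s-\frac12H:\dd\langle D\rangle\,.\]
Itô's formula therefore yields
\begin{align*}
\E(\xi_t\cdot\Delta_t)-\varepsilon\,\xi\cdot v={}&\E\int_0^t\xi_s\cdot\big(b(Z_s')-b(Z_s)-J_b(Z_s)\Delta_s\big)\dd s\\
&+\frac12\E\int_0^tH_s:\big(a(Z_s')-a(Z_s)-(\Delta_s\cdot\na)a(Z_s)\big)\dd s\\
&-\frac12\E\int_0^tH_s:\dd\langle D\rangle_s\,.
\end{align*}
In absolute value, the right hand side is at most
\[K\int_0^t\E\big((1+|\xi_s|+|Z_s|+|Z_s'|)|\Delta_s|^2\big)\dd s+K\,\E\,\mathrm{tr}\langle D\rangle_t\,.\]
All the variables here are bounded in every $L^k$, $k<\infty$, uniformly in $\varepsilon$. For such variables $X,Y$ and $1<r'<r$, Hölder's inequality gives $\E(|Y||X|^2)\le K\|X\|_r^{r'}$. The right hand side is thus $O(\varepsilon^{r'})$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain $\xi\cdot v\le c\|\xi_t\|_q$. It remains to optimise over $v$, $H$ and $c$.
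\end{proof}

The last lemma is a standard discretisation argument, as in \cite{RS}.

\begin{lem}\label{lem:coupling}
If $\sd\in\mathcal D$ and $\W_{\sd,p}$ is contracted at rate $\rho$, then for all $z,z',t$ there is a co-adapted coupling with $\|\sd(Z_t,Z_t')\|_p\le e^{-\rho t}\sd(z,z')$.
\end{lem}

\begin{proof}
Let $\tau=2^{-k}t$, and let $\mathbb Q_y$ be the law of $(Z,W)$ on $[0,\tau]$ when $Z_0=y$. Consider the triples $(y,y',\pi)$ where $\pi$ couples $\mathbb Q_y$ and $\mathbb Q_{y'}$ and $\|\sd(Z_\tau,Z'_\tau)\|_{L^p(\pi)}\le e^{-\rho\tau}\sd(y,y')$. They form a closed set. Its sections over $(y,y')$ are compact, and they are non-empty by the gluing lemma. So $\pi$ can be chosen measurably in $(y,y')$.

Concatenate $2^k$ such steps. The resulting quadruple $(Z,W,Z',W')$ has the right marginals and satisfies the required bound. After a grid time, the increments of $W$ are independent of the past of the quadruple, and so are those of $W'$. The laws are tight as $k\to\infty$, and these properties pass to a limit point. The independence then holds at dyadic times, hence at all times by continuity of the paths.
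\end{proof}

\subsection{Proof of Theorem~\ref{thm:as}}\label{sec:proof1}

In this section $\Sigma$ is constant. For a locally bounded measurable $w:\R_+\to\R^m$, define
\[\phi_t^w(z)=z+\int_0^tb(\phi^w_s(z))\dd s+\Sigma w_t\,.\]
The Jacobian matrix $R_t^w(z)$ of $\phi_t^w$ solves $\dot R=J_b(\phi^w_t(z))R$ with $R_0=I_d$. By Grönwall's lemma, $\phi_t^w(z)-\phi_t^w(z')$ depends continuously on $w\in L^1([0,t])$.

\begin{prop}\label{prop:par}
For all $T$ and $w$, the map $\phi_T^w$ is $c_\infty(T)$-Lipschitz. In particular, $c_\infty=c_\infty^\parallel$. If $\Sigma$ has rank one, then $c_p=c_p^\parallel$ for all $p>1$.
\end{prop}

\begin{proof}
In the first three steps, $p=\infty$ and $q=1$.

\step{Step 1: $N_t(z,\xi)\le N_t(z+ra\xi,\xi)$ for all $r\in\R$.} For $\tau>0$, set
\[\theta=\frac r\tau\Sigma^T\xi\,,\qquad\mathcal E_s=e^{\theta\cdot W_s-|\theta|^2s/2}\,,\qquad H_s=\frac r\tau\,\mathcal E_s\,\xi\xi^T\,.\]
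Then $\int_0^sH_u\Sigma\,\dd W_u=(\mathcal E_s-1)\xi$, so $\xi_s=\mathcal E_s\xi-\int_0^sJ_b(Z_u)^T\xi_u\dd u$. It follows that $\|\xi_s\|_1\le e^{\kappa s}|\xi|$ and $\|\xi_\tau-\mathcal E_\tau\xi\|_1=O(\tau)$. By Lemma~\ref{lem:N} and homogeneity,
\[e^{-\kappa\tau}N_t(z,\xi)\le N_{t+\tau}(z,\xi)\le\E\big(\mathcal E_\tau N_t(Z_\tau,\xi)\big)+O(\tau)\,.\]
Under the probability $\mathcal E_\tau\mathbb P$, Girsanov's theorem adds $ra\xi/\tau$ to the drift of $Z$. Hence the law of $Z_\tau$ converges to the Dirac mass at $z+ra\xi$ as $\tau\to0$. As $N_t(\cdot,\xi)$ is bounded and continuous, the claim follows.

\step{Step 2: $N_t(\cdot,\xi)$ is invariant under translations by $\mathrm{Im}\,\Sigma$.} We go far away along $a\xi$ and come back along a slightly different direction. For $h\in\R^d$ and $\eta>0$, set $\xi'=\xi+\eta h$. Since $N_t$ is Lipschitz in $\xi$, uniformly in $z$, Step 1 gives
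\begin{align*}
N_t(z,\xi)&\le N_t(z-a\xi/\eta,\xi)\le N_t(z-a\xi/\eta,\xi')+K\eta\\
&\le N_t(z+ah,\xi')+K\eta\le N_t(z+ah,\xi)+2K\eta\,.
\end{align*}
Let $\eta\to0$. The reverse inequality follows by exchanging $z$ and $z+ah$, and $\mathrm{Im}\,a=\mathrm{Im}\,\Sigma$.

\step{Step 3: following a prescribed path.} Let $w$ be smooth with $w_0=0$. Set $z_s=\phi_s^w(z)$, let $\zeta$ solve $\dot\zeta_s=-J_b(z_s)^T\zeta_s$, and put $g(s)=N_{T-s}(z_s,\zeta_s)$. Start $(Z,\xi)$ at $(z_s,\zeta_s)$ with $H=0$. For $s+u\le T$ we have $\E|Z_u-z_{s+u}|\le K\sqrt u$. Integrating the drifts over $[0,\tau]$, with $s+\tau\le T$, gives
\[\E\,\mathrm{dist}(Z_\tau-z_{s+\tau},\mathrm{Im}\,\Sigma)+\E|\xi_\tau-\zeta_{s+\tau}|\le K\tau^{3/2}\,.\]
By \eqref{eq:DPP}, Step 2 and \eqref{eq:Lip}, we get $g(s)\le g(s+\tau)+K\tau^{3/2}$. Summing over finer and finer partitions of $[0,T]$ yields $N_T(z,\zeta_0)\le|\zeta_T|$.

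Now $\zeta_0=R_T^w(z)^T\zeta_T$, and $\zeta_T$ is arbitrary. Lemma~\ref{lem:dual} thus gives $|R^w_T(z)|\le c_\infty(T)$ for all $z$. So $\phi_T^w$ is $c_\infty(T)$-Lipschitz, and this extends to all $w$ by density in $L^1$.

\step{Step 4: rank one.} Let $p<\infty$. Write $\Sigma W=e\beta$, with $e\in\R^d\setminus\{0\}$ and $\beta$ a real Brownian motion. Fix $z$ and a unit vector $v$, and set $R_s=R_s^W(z)$,
\[\bar\xi=|R_Tv|^{p-2}R_Tv\,,\qquad\xi_s=(R_s^T)^{-1}\,\E\big(R_T^T\bar\xi\,\big|\,\beta_u,\ u\le s\big)\,.\]
The conditional expectation is a bounded martingale. Hence $\dd\xi_s=-J_b(Z_s)^T\xi_s\dd s+\eta_s\dd\beta_s$, where $\int_0^T|\eta_s|^2\dd s$ has moments of all orders. The linear map $H\mapsto He$ sends $\mathcal S_d$ onto $\R^d$, so this equation has the form \eqref{eq:cot}. Lemma~\ref{lem:dual} gives
\[\|R_Tv\|_p^p=\xi_0\cdot v\le c_p(T)\|\bar\xi\|_q=c_p(T)\|R_Tv\|_p^{p-1}\,.\]
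Integrating along segments of initial conditions, we obtain $c_p^\parallel(T)\le c_p(T)$.
\end{proof}

\noindent\textbf{Remark:} combined with Theorem~\ref{thm:p}, the last statement shows that, for a noise of rank one and $p>1$, the rate found in \cite{M26} for the parallel coupling is optimal among all equivalent distances.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
The first claim is in Proposition~\ref{prop:par}. The implications $(ii)\Rightarrow(iii)$ and $(v)\Rightarrow(iv)$ are trivial, and $(iv)\Rightarrow(iii)$ is Lemma~\ref{lem:coupling}.

\step{Implication $(iii)\Rightarrow(i)$.} As in the construction of extremal norms for switched systems \cite{MP}, set
\[\sd(z,z')=\sup_{t\ge0,\,w}e^{\rho t}|\phi_t^w(z)-\phi_t^w(z')|\,.\]
By Proposition~\ref{prop:par}, $\sd\in\mathcal D_C$. It is invariant because $\phi_t^w(z+\Sigma h)=\phi_t^{w+h}(z)$. It is contracted by the flow because $\phi^w_t\circ\phi_s$ has the form $\phi_{s+t}^{\tilde w}$.

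\step{Implications $(i)\Rightarrow(ii)$ and $(i)\Rightarrow(v)$.} If $w$ is piecewise constant, $\phi_t^w$ is a composition of pieces of the flow and of translations by $\mathrm{Im}\,\Sigma$. It is therefore $e^{-\rho t}$-Lipschitz for $\sd$. By uniform approximation, so is $\phi_t^W$. Both statements follow.

\step{Implications $(i)\Rightarrow(vi)\Rightarrow(iv)$.} If $\sd$ satisfies $(i)$, so does the length distance that it induces, which then satisfies $(iv)$. A length distance in $\mathcal D_C$ is complete and geodesic. On a Polish geodesic space, Kuwada's duality \cite[Theorem 2.2]{Ku} states that the $\W_\infty$ bound of $(iv)$ and the gradient bound of $(vi)$ are equivalent.

\step{Equivalence with $(vii)$.} Assume $(iii)$ and set $F(z,v)=\sup_{t,w}e^{\rho t}|R_t^w(z)v|$. This is a norm in $v$, between $|v|$ and $C|v|$, and it is lower semicontinuous in $(z,v)$. By concatenation of paths,
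\begin{equation}\label{eq:F}
F\big(\phi_s^w(z),R_s^w(z)v\big)\le e^{-\rho s}F(z,v)\,.
\end{equation}
Controllability provides $s_k\to0$ and $w^k$ with $\phi^{w^k}_{s_k}(z)\to z'$. Since $|R_s^w-I_d|\le e^{\kappa s}-1$, we get $F(z',v)\le F(z,v)$ for all $z,z'$. So $F$ is a fixed norm $\|v\|$. With $w=0$, \eqref{eq:F} gives $\|I_d+sJ_b(z)\|\le1-\rho s+o(s)$, hence $(vii)$.

Conversely, assume $(vii)$ and let $(z_t)$ be any continuous path. Approximating it by piecewise constant paths, we see that
\begin{equation}\label{eq:switch}
\dot V_t=J_b(z_t)V_t\qquad\Longrightarrow\qquad|V_t|\le Ce^{-\rho t}|V_0|\,.
\end{equation}
Applied to $R_t^W$, this gives $(ii)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:p}}\label{sec:proof2}

We prove $(iii)\Rightarrow(ii)\Rightarrow(i)\Rightarrow(iv)\Rightarrow(iii)$. The last two implications keep the same $N$ and $\rho$.

\step{Implication $(iii)\Rightarrow(ii)$.} By Lemma~\ref{lem:coupling}, $c_p(T)\le Ce^{-\rho T}$. Take $T$ large.

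\step{Implication $(ii)\Rightarrow(i)$.} Choose $\rho>\rho_0$ with $c_p(T)\le e^{-\rho T}$. Lemma~\ref{lem:dual} gives $N_T\ge e^{\rho T}|\xi|$, and then \eqref{eq:DPP} gives $N_{t+T}\ge e^{\rho T}N_t$ for all $t$. Set
\[\Phi=\int_0^Te^{-q\rho t}N_t^q\,\dd t\,,\qquad N=\Phi^{1/q}\,.\]
For $t\le T$ we have $e^{-\kappa T}N_T\le N_t\le e^{\kappa T}|\xi|$. With Minkowski's inequality and Fatou's lemma, this shows that $N$ is a co-metric. By \eqref{eq:DPP}, for every control,
\begin{equation}\label{eq:sub}
\E\,\Phi(Z_s,\xi_s)\ge e^{q\rho s}\int_s^{s+T}e^{-q\rho t}N^q_t(z,\xi)\dd t\ge e^{q\rho s}\Phi(z,\xi)\,.
\end{equation}
Suppose that $\Phi-\Psi$ has a local maximum, equal to $0$, at $(z,\xi)$. After modifying $\Psi$ away from this point, we may assume that $\Psi\ge\Phi$ everywhere and that its derivatives grow polynomially. Then $\E\Psi(Z_s,\xi_s)\ge e^{q\rho s}\Psi(z,\xi)$. Taking $H$ constant and differentiating at $s=0$ gives $\Cont$.

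Now let $\Sigma$ be constant and $p=2$. By Lemma~\ref{lem:N}, $\Phi=\xi\cdot G(z)\xi$ with $G$ bounded and Lipschitz. For $s,|h|\le1$, apply \eqref{eq:sub} to the process $(Z',\xi')$ started at $(z+h,\xi)$, with $H$ constant. From \eqref{eq:diff} and $|Z'_s-Z_s-h|\le Ks|h|$,
\[\E\,\Phi(Z_s+h,\xi_s)\ge e^{2\rho s}\Phi(z+h,\xi)-Ks|h|\,\E\sup_{u\le s}|\xi_u|^2\,,\]
where $K$ does not depend on $H$. Integrate in $h$ against a mollifier of radius $\delta$ and differentiate at $s=0$. The mollified form satisfies $L_H\Phi_\delta\ge(2\rho-K\delta)\Phi_\delta$. For small $\delta$, this is $(i)$ with a smooth $G$.

\step{Implication $(i)\Rightarrow(iv)$.} Write $\Phi=N^q$ and $u_s=P_{t-s}f$. Let $g\in\mathcal C_b^\infty$ satisfy $\inf(g-\Phi(\cdot,\na f))>0$, and let $k>q$ be an even integer. For $A$ large enough, $\Phi(z,\xi)\le g(z)+A|\xi-\na f(z)|^k$ everywhere. Choose $B$ with $L(1+|z|^2)<B(1+|z|^2)$. For $\eta>0$ and $s\in[0,t]$, set
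\[\Psi(s,z,\xi)=P_{t-s}g(z)+Ae^{k\kappa(t-s)}|\zeta|^k+\eta e^{B(t-s)}(1+|z|^2)\,,\qquad\zeta=\xi-\na u_s(z)\,.\]
At a given point, choose $H=\na^2u_s(z)$. There, the carré du champ of $L_H$ vanishes on $\zeta$. Differentiating $\partial_su+Lu=0$ in $z$ gives $(\partial_s+L_H)\zeta=-J_b^T\zeta$. Hence $(\partial_s+L_H)\Psi<0$ at that point.

The function $e^{q\rho(t-s)}\Phi-\Psi$ is upper semicontinuous and tends to $-\infty$ at infinity, so it attains its maximum. If this happened at some $s<t$, we would have $\partial_s\Psi\ge-q\rho e^{q\rho(t-s)}\Phi$ there. By $\Cont$, we would also have $L_H\Psi\ge q\rho e^{q\rho(t-s)}\Phi$, a contradiction. So the maximum is attained at $s=t$, where it is non-positive.

Taking $s=0$, $\zeta=0$ and $\eta\to0$ gives $\Phi(\cdot,\na P_tf)\le e^{-q\rho t}P_tg$. Finally, $\Phi(\cdot,\na f)$ is bounded and upper semicontinuous, so it is a bounded pointwise limit of admissible functions $g$.

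\step{Implication $(iv)\Rightarrow(iii)$.} We adapt Kuwada's Hopf--Lax argument \cite{Ku}, since $N$ may be discontinuous and $(iv)$ only concerns smooth functions. The co-metrics
\[\bar N_k(z,\xi)=\sup_y\,(1-k|z-y|)_+N(y,\xi)\]
are Lipschitz in $z$ and decrease to $N$. Their dual norms $F_k(z,\cdot)$ increase to the dual norm $F(z,\cdot)$ of $N(z,\cdot)$. Let $\sd_k$ and $\sd$ be the associated length distances. A multiple of $\sd$ belongs to $\mathcal D$.

We have $\sd_k\uparrow\sd$. Indeed, almost minimising paths for $\sd_k$ converge along a subsequence, by Ascoli's theorem. By lower semicontinuity, the limit path has $F_j$-length at most $\sup_k\sd_k$ for every $j$, and monotone convergence concludes.

Let $p<\infty$ and let $f$ be bounded and Lipschitz. The function
\[Q_sf(z)=\inf_y\Big\{f(y)+\frac{\sd_k(z,y)^p}{ps^{p-1}}\Big\}\,,\qquad Q_0f=f\,,\]
is bounded and Lipschitz in $(s,z)$, and satisfies $\partial_sQ_sf+\bar N_k^q(\cdot,\na Q_sf)/q\le0$ almost everywhere. Mollify it at scale $\delta$, one-sidedly in $s$. By Jensen's inequality, the Lipschitz continuity of $\bar N_k$ and the bound $N\le\bar N_k$, we obtain $g\in\mathcal C_b^\infty$ such that, everywhere,
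\[|g_s-Q_sf|\le K\delta\,,\qquad\partial_sg_s+N^q(\cdot,\na g_s)/q\le K\delta\,.\]
Let $(y_s)_{s\in[0,1]}$ be a Lipschitz path from $z$ to $z'$ with constant $F$-speed $\ell$. Set $I_s=P_t\big(N^q(\cdot,\na g_s)\big)(y_s)$. By $(iv)$ and Young's inequality, for almost every $s$,
\[\frac{\dd}{\dd s}P_tg_s(y_s)\le K\delta-\frac{I_s}q+\ell e^{-\rho t}I_s^{1/q}\le K\delta+\frac{(\ell e^{-\rho t})^p}p\,.\]
Therefore $P_tQ_1f(z')-P_tf(z)\le(e^{-\rho t}\sd(z,z'))^p/p$. Kantorovich duality \cite{Vi} gives
\[\W_{\sd_k,p}(\delta_zP_t,\delta_{z'}P_t)\le e^{-\rho t}\sd(z,z')\,.\]
Let $k\to\infty$, using the compactness of the set of transport plans. General initial laws follow by a measurable choice of plans.

If $p=\infty$, Jensen's inequality extends $(iv)$ from $q=1$ to all $q>1$. The same $\sd$ then works for all finite orders, and we let the order go to infinity. \qed

\subsection{Discussion on two examples}\label{sec:ex}

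Both examples live on $\R^2=\mathbb C$, and we write $z^\perp=iz$. The first shows that the rigidity of Theorem~\ref{thm:as} is specific to $p=\infty$. It does not even appear in the limit $p\to\infty$.

\begin{prop}\label{prop:hat}
Let $\Sigma=I_2$ and $b(z)=-z+\frac54\frac z{1+|z|^2}$. Then $c_\infty(t)=e^{t/4}$, and $c_p^\parallel(t)$ grows exponentially for $p$ large. Yet, for every $p\in(1,\infty)$, the statements of Theorem~\ref{thm:p} hold with $\rho_0=0$.
\end{prop}

\begin{proof}
Write $\omega=1+|z|^2$. We have $J_b\le-1+5/(4\omega)$ and $J_b(0)=I_2/4$, so $c_\infty(t)=e^{t/4}$ by Proposition~\ref{prop:par}. Started at $0$, the process stays up to time $t\ge1$ in a ball where $J_b\ge1/8$, with probability at least $e^{-Kt}$. Thus $c_p^\parallel(t)\ge e^{t/8-Kt/p}$.

For the last claim, set $u=(\xi,z^\perp\cdot\xi)\in\R^3$. Since $b$ commutes with rotations and $H$ is symmetric, $L_Hu=(-J_b^T\xi,0)$. Let $D_k=\partial_{z_k}+(He_k)\cdot\na_\xi$, and let $\Pi$ be the orthogonal projection on the plane normal to $u$. For $\xi\ne0$,
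\[|u|\,L_H|u|=-\xi\cdot J_b\xi+\frac12\sum_{k=1}^2|\Pi D_ku|^2\,.\]
The vector $\nu=(z^\perp,-1)$ is orthogonal to $u$, so $\nu\cdot D_ku=-e_k^\perp\cdot\xi$. The sum is therefore at least $|\xi|^2/\omega$, and
\[|u|\,L_H|u|\ge\Big(1-\frac3{4\omega}\Big)|\xi|^2\ge\frac{|u|^2}{4\omega}\,.\]
Let $V=R+\omega^{p/2}$ and $\Phi_0=V^{1-q}|u|^q$, so that $\Phi_0\le|\xi|^q$. As $\Phi_0$ is a convex function of $(V,|u|)$,
\[L_H\Phi_0\ge\Big(\frac q{4\omega}-(q-1)\frac{LV}V\Big)\Phi_0\,.\]
Here $LV$ does not depend on $R$ and is equivalent to $-p|z|^p$ at infinity. So, for $R$ large, the bracket is bounded below by a positive constant.

By convexity again, $L_H|\xi|^q\ge q(1-5/(4\omega))|\xi|^q$. This is at least $q|\xi|^q/2$ for $|z|\ge2$, while $\Phi_0\ge|\xi|^q/K$ for $|z|\le2$. For small $\eta>0$, the co-metric $N=(\Phi_0+\eta|\xi|^q)^{1/q}$ thus satisfies $\Cont$ with some $\rho>0$.
\end{proof}

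The second example explains why $p=1$ is excluded. Let $\chi\ne0$ be smooth with compact support in $(0,\infty)$, and let $W$ be a real Brownian motion. The process
\[Z_t=z\,e^{i(\chi(|z|)t+W_t)}\]
solves \eqref{eq:sde} with $\Sigma(z)=z^\perp$ and $b(z)=-z/2+\chi(|z|)z^\perp$.

Fix $t$. The locally defined function $u_s(z)=\arg z+(t-s)\chi(|z|)$ solves $\partial_su+Lu=0$. Hence $\xi_s=\na u_s(Z_s)$ solves \eqref{eq:cot} with $H_s=\na^2u_s(Z_s)$. With $r=|z|>0$, we have $|\xi_t|=1/r$ almost surely and $|\xi_0|\ge t|\chi'(r)|$. Lemma~\ref{lem:dual} then gives $c_p(t)\ge t\sup_rr|\chi'(r)|$ for all $p>1$.

However, $c_1$ is bounded. Set $y=ze^{i\chi(|z|)t}$ and define $y'$ likewise, so that $|y-y'|\le K(1+t)|z-z'|$. Take $\dd W'=-\dd W$ until $ye^{iW}$ and $y'e^{iW'}$ have the same argument, and $\dd W'=\dd W$ afterwards. The angle $\alpha_s\in[0,2\pi]$ between them satisfies $\E\sin(\alpha_t/2)=e^{-t/2}\sin(\alpha_0/2)$. Therefore
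\[\E|Z_t-Z'_t|\le\big||z|-|z'|\big|+e^{-t/2}|y-y'|\le K|z-z'|\,.\]
So Lemma~\ref{lem:dual} is false for $(p,q)=(1,\infty)$.

\section{Application to generalised Langevin diffusions}\label{sec:GLE}

Let $\alpha\in\R^k$ and $\beta,\sigma\in\R^{k\times k}$. On $\R^n\times\R^{kn}$, consider
\begin{equation}\label{eq:GLE}
\left\{\begin{aligned}
\dd X_t&=(\alpha^T\otimes I_n)Y_t\,\dd t\\
\dd Y_t&=-(\alpha\otimes I_n)\na U(X_t)\dd t-(\beta\otimes I_n)Y_t\,\dd t+(\sigma\otimes I_n)\dd W_t\,.
\end{aligned}\right.
\end{equation}
These are the generalised Langevin diffusions of \cite[Section 4]{M20} with scalar blocks. They include the Langevin diffusions of every order. Under a structural assumption, \cite[Theorem 9]{M20} proves a contraction at high enough friction.

Fix $0<\lambda<\Lambda$. Let $\mathcal U$ be the set of smooth $U$ with $\lambda\le\na^2U\le\Lambda$ and bounded derivatives of higher order. Let $\mathbb D\subset\mathbb C$ be the closed disc with diameter $[\lambda,\Lambda]$, and set
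\[J(\zeta)=\begin{pmatrix}0&\alpha^T\\-\zeta\alpha&-\beta\end{pmatrix},\qquad\rho_*=-\max\big\{\mathrm{Re}\,s\ :\ \zeta\in\mathbb D,\ s\text{ eigenvalue of }J(\zeta)\big\}\,.\]

\begin{prop}\label{prop:GLE}\
\begin{enumerate}
\item If $\rho<\rho_*$, there is a positive definite $M_0$ such that \eqref{eq:LMI} holds with $M=M_0\otimes I_n$, for all $n$ and all $U\in\mathcal U$.
\item Suppose that $n\ge2$ and that, for $U=\lambda|x|^2/2$, the Gaussian transition laws of \eqref{eq:GLE} are non-degenerate. If $\rho>\rho_*$, there is $U\in\mathcal U$ for which the statements of Theorem~\ref{thm:as} fail for every $C$.
\end{enumerate}
\end{prop}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The first point is the circle criterion of control theory. The second says that no equivalent distance, co-adapted coupling or prefactor improves on it.
\item For \eqref{eq:kin}, the eigenvalues solve $s^2+\gamma s+\zeta=0$. The value $s=i\omega$ occurs for some $\zeta\in\mathbb D$ if and only if $(\omega^2-\lambda)(\omega^2-\Lambda)+\gamma^2\omega^2\le0$. It follows that $\rho_*$ has the sign of $\gamma-(\sqrt\Lambda-\sqrt\lambda)$, as announced in the introduction.
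\end{itemize}

\begin{proof}
Let $\zeta_0$ and $r$ be the centre and radius of $\mathbb D$. Set $A=J(\zeta_0)+\rho$, $u=(0,\alpha)$ and $v=(1,0)$, so that $J(\zeta_0+\delta)+\rho=A-\delta uv^T$. If $\rho<\rho_*$, the eigenvalues of this matrix have negative real part for all complex $|\delta|\le r$. Since
\[\det(s-A+\delta uv^T)=\det(s-A)\big(1+\delta\,v\cdot(s-A)^{-1}u\big)\,,\]
we get $\sup_{\mathrm{Re}\,s\ge0}r|v\cdot(s-A)^{-1}u|<1$. For a stable $A$ with this property, the bounded real lemma \cite[Section 2.7.3]{BEFB} provides a positive definite $M_0$ with
\[A^TM_0+M_0A+r^2M_0uu^TM_0+vv^T<0\,.\]
By Young's inequality, $M_0J(\zeta)\le-\rho M_0$ for all $\zeta\in[\lambda,\Lambda]$. Diagonalising $\na^2U(x)$ proves the first point.

Let $\rho>\rho_*$. There are $\zeta$ in the interior of $\mathbb D$ and $\psi\in\mathbb C^{k+1}\setminus\{0\}$ with $J(\zeta)\psi=s\psi$ and $\mathrm{Re}\,s>-\rho$. Take $U(x)=h(|x|)$, where $h$ is smooth and
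\[h'(0)=0\,,\qquad\lambda\le h''\le\Lambda\,,\qquad h''(1)=\Lambda\,,\qquad h''=\lambda\ \text{ outside }[1-\eta,1+\eta]\,.\]
Then $U\in\mathcal U$ and $\na U(x)-\lambda x$ is bounded. For small $t$, $Z_t$ differs from a non-degenerate Gaussian variable by at most $Kt$. So the process is controllable.

Identify a plane of $\R^n$ with $\mathbb C$. At $x=\ell e^{i\theta}$, the Hessian of $U$ acts on this plane by
\[y\mapsto m_+y+m_-e^{2i\theta}\bar y\,,\qquad m_\pm=\frac12\Big(h''(\ell)\pm\frac{h'(\ell)}\ell\Big)\,.\]
The quantity $|\zeta-m_+|-|m_-|$ is positive for small $\ell$. It is negative at $\ell=1$ if $\eta$ is small. We fix $\ell$ at which it vanishes.

Set $V_t=e^{st}\psi$, seen in $(\R^n)^{k+1}$, and denote by $V_t^0$ its first block. For $x_t=\ell e^{i(\theta_0+t\,\mathrm{Im}\,s)}$ with a suitable $\theta_0$, we have $\na^2U(x_t)V_t^0=\zeta V_t^0$ for all $t$. Hence $\dot V_t=J_b(x_t,0)V_t$. As $|V_t|=e^{t\,\mathrm{Re}\,s}|\psi|$, this contradicts \eqref{eq:switch} for every $C$. So $(vii)$ fails, and with it all the statements of Theorem~\ref{thm:as}.
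\end{proof}

\end{document}
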